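\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\hh}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{\mathbf{div}}

\title{A short proof of global gradient boundedness\\ for elliptic systems with Uhlenbeck structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Cianchi and Maz'ya on the global boundedness of the gradient of solutions to elliptic systems with Uhlenbeck structure. Dirichlet and Neumann conditions, right-hand sides in $L^{n,1}$, and domains that are either convex or of class $W^2L^{n-1,1}$ are treated together. The coefficient of the system is frozen above the expected bound for the gradient, and a single truncation argument shows that this bound is never exceeded.
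\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\noindent\textit{Mathematics Subject Classifications:} 35B45, 35J57, 35J92.\\
\textit{Keywords:} Nonlinear elliptic systems, Dirichlet problems, Neumann problems, Lipschitz regularity, convex domains, Lorentz spaces.}}

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{system}
-\Dv\big(a(|\nabla\bu|)\nabla\bu\big)=\bff\qquad\text{in }\Omega,
\end{equation}
under the boundary condition $\bu=0$ or $\partial\bu/\partial\nu=0$. Throughout, $\Omega$ is a domain (a bounded connected open set) in $\R^n$, $n\ge3$, with outer unit normal $\nu$, and $\bu$ and $\bff$ take values in $\R^N$, $N\geq 1$. The model is the $p$-Laplace system, where $a(t)=t^{p-2}$ and $p>1$.

Interior regularity for systems of this form goes back to Uhlenbeck \cite{Uh}, and boundary estimates in smooth domains to Chen and DiBenedetto \cite{CD}. Duzaar and Mingione \cite{DM} obtained local gradient bounds for $\bff$ in the Lorentz space $L^{n,1}$. Cianchi and Maz'ya proved that this condition makes $\nabla\bu$ bounded in the whole of $\Omega$, provided that $\Omega$ is convex or its curvatures belong to $L^{n-1,1}$. They did so in \cite{CM1} for equations and in \cite{CM2} for systems. Our purpose is to give a simpler proof of the result of \cite{CM2}.

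The proof in \cite{CM2} multiplies \eqref{system} by $\Delta\bu$ and integrates over the level sets of $|\nabla\bu|$. The coarea formula and rearrangements then lead to a differential inequality. That analysis is carried out twice: first to show that the gradient is bounded, with separate arguments for increasing and decreasing $a$, and then to obtain the right dependence on the curvature. The solution, the domain and the coefficient are approximated in turn. The same method is applied to anisotropic equations in \cite{AC}. For convex domains, local estimates at the boundary were derived by Moser iteration in \cite{BL,BDMS}. De Filippis and Piccinini \cite{DP} reached data in $L^{n,1}$ by a localized De Giorgi iteration, for Dirichlet conditions on convex domains and operators of $(p,q)$-growth. Theirs is the closest in spirit to the argument below.

Our approach rests on two observations. First, by scaling, it suffices to prove that $|\nabla\bu|\le1$ when $a(1)=1$ and $\bff$ is small. We may therefore replace $a(t)$ by $1$ for $t\geq 1$, and look only at the set $\{|\nabla\bu|>1/2\}$, where the coefficient is now comparable to $1$. The growth and the degeneracy of $a$ disappear from the estimates, and it need not be known beforehand that the gradient is bounded. Second, the datum and the curvature enter the resulting energy inequality through one and the same distribution function. Both Lorentz conditions then come from summing two geometric series. Neither level surfaces, nor rearrangements, nor cut-off functions, nor the theory of Orlicz spaces occur in the estimate. The domain and the coefficient are recovered together, in one limit that needs only weak convergence.

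The individual tools are not new. Lemma \ref{key} is an integrated form of the basic computation of \cite{CM2}, obtained here from a classical identity for vector fields \cite[Section 3.1.1]{Gr}. The absorption of a boundary term by a trace inequality is also found in \cite{CM2}. The truncation method is that of De Giorgi and Stampacchia \cite{St}, with summable increments of the levels in the manner of \cite{KM,DM,BM,DP}. Imposing a bound on the gradient and then showing it to be inactive is the idea of the Hilbert--Haar theory \cite[Chapter 1]{Gi}. Second derivatives are obtained by Galerkin's method, which Schulz and Violo \cite{SV} use for the same purpose, also with truncated coefficients. The smoothing of the domain follows Antonini \cite{An}. We prove whatever we need from these sources, and take for granted only standard facts on Sobolev and Lorentz spaces and on the eigenfunctions of the Laplacian in smooth domains.

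\section{Main results}

Let $a:(0,\infty)\to(0,\infty)$ be of class $C^1$, and suppose that
\begin{equation}\label{indices}
-1<i_a:=\inf_{t>0}\frac{ta'(t)}{a(t)}\le s_a:=\sup_{t>0}\frac{ta'(t)}{a(t)}<\infty .
\end{equation}
Set $b(t)=ta(t)$, $b(0)=0$, and $B(t)=\int_0^tb(s)\,ds$. Integration of \eqref{indices} gives
\begin{equation}\label{growth}
\lambda^{i_a}a(t)\le a(\lambda t)\le\lambda^{s_a}a(t)\qquad\text{for $t>0$ and $\lambda\ge1$.}
\end{equation}
In particular, $b$ is an increasing bijection of $[0,\infty)$.

We write $\partial\Omega\in W^2L^{n-1,1}$ if, near each boundary point and in suitable Cartesian coordinates, $\Omega$ is the subgraph of a function whose weak second derivatives lie in $L^{n-1,1}$. The spaces involved, and weak solutions, are defined in Section \ref{spaces}.

\begin{theorem}\label{dirichlet}
Let $\Omega$ be a domain in $\R^n$, $n\ge3$, such that either $\partial\Omega\in W^2L^{n-1,1}$ or $\Omega$ is convex. Let $a$ satisfy \eqref{indices}, and let $\bff\in L^{n,1}(\Omega,\R^N)$. Then the Dirichlet problem for \eqref{system} has a unique weak solution $\bu$. This solution is Lipschitz continuous in $\Omega$, and
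\begin{equation}\label{main}
\|\nabla\bu\|_{L^\infty(\Omega)}\le C\,b^{-1}\big(\|\bff\|_{L^{n,1}(\Omega)}\big),
\end{equation}
where $C=C(i_a,s_a,\Omega)$.
\end{theorem}

\begin{theorem}\label{neumann}
Let $\Omega$, $a$ and $\bff$ be as in Theorem \ref{dirichlet}, and let $\int_\Omega\bff\,dx=0$. Then the Neumann problem for \eqref{system} has a weak solution $\bu$, unique up to an additive constant vector. This solution is Lipschitz continuous in $\Omega$ and satisfies \eqref{main}, with $C=C(i_a,s_a,\Omega)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1, 2.2, 2.4 and 2.5 of \cite{CM2}. The monotonicity of $a$, which is assumed there, is not needed, and $C$ does not depend on $N$. By convexity, $\bu$ minimizes $\int_\Omega(B(|\nabla\bu|)-\bff\cdot\bu)\,dx$ among Lipschitz functions (vanishing on $\partial\Omega$ in the Dirichlet case), so Corollaries 2.3 and 2.6 of \cite{CM2} follow as well.
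\end{remark}

\section{Function spaces}\label{spaces}

Vectors and matrices carry the Euclidean norm, $|E|$ is the Lebesgue measure of $E$, and integrals over boundaries are taken with respect to the Hausdorff measure $\hh$. On a measure space with measure $\mu$, and for $1<q<\infty$, the Lorentz space $L^{q,1}$ is defined by
\[
\|g\|_{L^{q,1}}=\int_0^\infty\mu(\{|g|>\lambda\})^{1/q}\,d\lambda<\infty .
\]
This quantity equals $\frac1q\int_0^\infty s^{1/q-1}g^*(s)\,ds$, where $g^*$ is the decreasing rearrangement of $g$. It is a norm \cite[Chapter 4]{BS}, and it dominates $\|g\|_{L^q}$. Note that
\begin{equation}\label{tail}
\|(|g|-\Lambda)_+\|_{L^{q,1}}=\int_\Lambda^\infty\mu(\{|g|>\lambda\})^{1/q}\,d\lambda\qquad\text{for }\Lambda\ge0 .
\end{equation}
A function of $n-1$ variables whose gradient belongs to $L^{n-1,1}$ is continuous (see \cite{CP}). Hence $\partial\Omega\in W^2L^{n-1,1}$ implies $\partial\Omega\in C^1$. Thus all the domains in our theorems are Lipschitz domains, and the functions in $W^{1,\infty}(\Omega)$ are the restrictions of Lipschitz functions on $\R^n$.

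The Orlicz--Sobolev space $W^{1,B}(\Omega,\R^N)$ consists of the $\bu\in W^{1,1}(\Omega,\R^N)$ for which $B(|\bu|)$ and $B(|\nabla\bu|)$ are integrable, and $W^{1,B}_0=W^{1,B}\cap W^{1,1}_0$. A weak solution to the Dirichlet problem is a function $\bu\in W^{1,B}_0(\Omega,\R^N)$ such that
\begin{equation}\label{weak}
\int_\Omega a(|\nabla\bu|)\nabla\bu\cdot\nabla\phi\,dx=\int_\Omega\bff\cdot\phi\,dx
\end{equation}
for every $\phi$ in the same space. For the Neumann problem, $W^{1,B}_0$ is replaced by $W^{1,B}$. The map $\xi\mapsto a(|\xi|)\xi$, understood to vanish at $0$, is the gradient of the strictly convex function $B(|\xi|)$. Testing with the difference of two solutions therefore shows that their gradients agree. This settles uniqueness, and it remains to \emph{construct} a Lipschitz solution that satisfies \eqref{main}.

\section{Geometric and differential inequalities}

In this section $G$ denotes a domain in $\R^n$ with $C^\infty$ boundary, and $\|\cdot\|_q$ is the norm of $L^q(G)$. The second fundamental form of $\partial G$ is $\mathcal B(X,Y)=Y\cdot\partial_X\nu$, so that $\mathcal B\ge0$ if $G$ is convex. We let $\kappa\geq0$ be the sum of the negative parts of the principal curvatures. Then
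\begin{equation}\label{kappa}
\operatorname{tr}\mathcal B\ge-\kappa,\qquad \mathcal B(X,X)\ge-\kappa|X|^2\quad\text{for tangent vectors $X$.}
\end{equation}
Apart from $\kappa$, our uniform estimates depend on $G$ through the constant $L$ in the trace inequality
\begin{equation}\label{trace}
\int_{\partial G}|\phi|\le L\big(\|\phi\|_1+\|\nabla\phi\|_1\big),\qquad\phi\in W^{1,1}(G).
\end{equation}
We begin with the Sobolev and trace inequalities for functions with small support.

\begin{lemma}\label{small}
There are positive constants $r_*$ and $C$, depending only on $n$ and $L$, with the following property. Let $v\in W^{1,2}(G)$ be nonnegative, with $|\{v>0\}|\le r^n$ and $0<r\le r_*$. Let $E\subset\partial G$ be a Borel set, and put $\ell=\min\{r,\hh(E)^{1/(n-1)}\}$. Then
\begin{equation}\label{three}
\|v\|_{\frac{2n}{n-2}}\le C\|\nabla v\|_2,\qquad
\int_Ev\le C\ell^{n/2}\|\nabla v\|_2,\qquad
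\int_Ev^2\le C\ell\,\|\nabla v\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Sobolev inequality in $BV(\R^n)$, applied to the extension of $\phi$ by zero, and \eqref{trace} give
\[
\|\phi\|_{\frac n{n-1}}+\int_{\partial G}|\phi|\le C\big(\|\phi\|_1+\|\nabla\phi\|_1\big).
\]
Take $\phi=v^q$, where $1\le q\le p:=\frac{2(n-1)}{n-2}$. Since $\|\phi\|_1\le r\|\phi\|_{n/(n-1)}$, this term is absorbed if $r_*$ is small. H\"older's inequality then yields
\[
\|v^q\|_{\frac n{n-1}}+\int_{\partial G}v^q\le C\int_Gv^{q-1}|\nabla v|\,dx\le C\,r^{(n-1)(1-q/p)}\,\|v\|_{\frac{2n}{n-2}}^{q-1}\,\|\nabla v\|_2 .
\]
The choice $q=p$ gives the first inequality in \eqref{three}. Consequently,
\[
\int_{\partial G}v^q\le Cr^{(n-1)(1-q/p)}\|\nabla v\|_2^q,\qquad
\int_Ev^q\le\hh(E)^{1-q/p}\Big(\int_{\partial G}v^p\Big)^{q/p}\le C\hh(E)^{1-q/p}\|\nabla v\|_2^q .
\]
Finally, $(n-1)(1-q/p)$ equals $n/2$ for $q=1$, and $1$ for $q=2$.
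\end{proof}

The next lemma is the only place where the two classes of domains are distinguished.

\begin{lemma}\label{domains}
Let $\Omega$ be as in Theorem \ref{dirichlet}. There are smooth domains $\Omega_m\supset\Omega$, contained in a fixed ball, such that $|\Omega_m\setminus\Omega|\to0$, inequality \eqref{trace} holds in $\Omega_m$ with $L$ independent of $m$, and the corresponding functions $\kappa_m$ satisfy
\begin{equation}\label{uniform}
\lim_{\Lambda\to\infty}\ \sup_m\ \|(\kappa_m-\Lambda)_+\|_{L^{n-1,1}(\partial\Omega_m)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
To obtain \eqref{trace} it suffices to find one smooth field $\zeta$ on $\R^n$ with $\zeta\cdot\nu\ge1$ on every $\partial\Omega_m$, and to apply the divergence theorem to $|\phi|\zeta$.

If $\Omega$ is convex, let $\rho_m$ be the mollification at scale $1/m$ of the convex function $\operatorname{dist}(\cdot,\Omega)$, and let $\Omega_m=\{\rho_m<2/m\}$. This is a smooth convex domain lying between $\Omega$ and its $3/m$-neighbourhood, and $\kappa_m=0$. If $\Omega$ contains the ball of centre $x_0$ and radius $R$, we can take $\zeta(x)=(x-x_0)/R$.

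Now let $\partial\Omega\in W^2L^{n-1,1}$. Cover $\partial\Omega$ by open cylinders $U_1,\dots,U_M$ such that, near $\overline U_j$, the set $\Omega$ is given by $y_n<\psi_j(y')$. Here $(y',y_n)$ are Cartesian coordinates adapted to $U_j$, and, after multiplication by a cut-off function, $\psi_j\in C^1_c(\R^{n-1})$ and $\nabla^2\psi_j\in L^{n-1,1}(\R^{n-1})$. Let $\varphi_-,\varphi_+,\varphi_1,\dots,\varphi_M$ be a smooth partition of unity in $\R^n$ subordinate to $\Omega$, $\R^n\setminus\overline\Omega$, $U_1,\dots,U_M$. Put
\[
\rho=\varphi_+-\varphi_-+\sum_{j=1}^M\varphi_j\,\big(y_n-\psi_j(y')\big),
\]
each summand being written in its own coordinates. Then $\Omega=\{\rho<0\}$, $\partial\Omega=\{\rho=0\}$, $\rho=1$ outside a compact set, and $\nabla\rho$ is a positive multiple of $\nu$ on $\partial\Omega$. Define $\rho_m$ by the same formula, with $\psi_j$ replaced by its mollification $\psi_{j,m}$ at scale $1/m$. Then $\rho_m\to\rho$ in $C^1(\R^n)$. Let $\sigma_m=\sup|\rho_m-\rho|+1/m$, and let $\Omega_m$ be the component of $\{\rho_m<\sigma_m\}$ that contains $\Omega$.

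The set $\overline\Omega_m\setminus\Omega$ lies in $\{0\le\rho\le2\sigma_m\}$, which shrinks to $\partial\Omega$. Hence $|\Omega_m\setminus\Omega|\to0$ and, after finitely many $m$ are discarded, $|\nabla\rho_m|\ge c>0$ on $\partial\Omega_m$. Thus $\Omega_m$ is smooth, and any smooth $\zeta$ with $\zeta\cdot\nu\ge2$ on $\partial\Omega$ will do for large $m$. Moreover, with constants independent of $m$,
\begin{equation}\label{curv}
\kappa_m\le C|\nabla^2\rho_m|\le C\Big(1+\sum_j\chi_{U_j}|\nabla^2\psi_{j,m}(y')|\Big)\qquad\text{on }\partial\Omega_m .
\end{equation}
Since $\partial\rho/\partial y_n>0$ on $\partial\Omega\cap\overline U_j$, there are $\tau,c>0$ such that, for large $m$, the set $U_j\cap\{|y_n-\psi_j(y')|<\tau\}$ contains $\partial\Omega_m\cap U_j$, and $\partial\rho_m/\partial y_n\ge c$ in this set. Therefore $y\mapsto y'$ is injective on $\partial\Omega_m\cap U_j$, and its Jacobian is bounded below uniformly in $m$. By \eqref{curv},
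\[
\hh(\{\kappa_m>C\lambda\})\le C\sum_j\big|\{y'\in\R^{n-1}:|\nabla^2\psi_{j,m}|>\lambda\}\big|\qquad\text{for }\lambda\ge1 .
\]
In view of \eqref{tail}, for $\Lambda\geq1$,
\[
\|(\kappa_m-C\Lambda)_+\|_{L^{n-1,1}}\le C'\sum_j\|(|\nabla^2\psi_{j,m}|-\Lambda)_+\|_{L^{n-1,1}}\le C'\sum_j\|(|\nabla^2\psi_j|-\Lambda)_+\|_{L^{n-1,1}} .
\]
The last step uses Jensen's inequality for the convex function $(|\cdot|-\Lambda)_+$, and Minkowski's inequality for the translation invariant norm of $L^{n-1,1}$. The right-hand side tends to $0$ as $\Lambda\to\infty$, by \eqref{tail}.
\end{proof}

We turn to the differential operator. Let $\mathcal D$ be the space of those $\bu\in W^{2,2}(G,\R^N)$ that satisfy $\bu=0$ (Dirichlet case) or $\partial\bu/\partial\nu=0$ (Neumann case) on $\partial G$. Let $\mathcal P$ be the class of continuous, piecewise $C^1$ functions on $[0,\infty)$ that are constant for large arguments. We consider coefficients $h$ such that, for some $\gamma\in(0,1]$,
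\begin{equation}\label{h}
h\in\mathcal P,\qquad h>0,\qquad th'(t)\ge(\gamma-1)h(t)\quad\text{wherever $h'(t)$ exists.}
\end{equation}

\begin{lemma}\label{key}
Let $h$ satisfy \eqref{h}, and let $\eta\in\mathcal P$ be nonnegative and non-decreasing. Let $\bu\in\mathcal D$ and $w=|\nabla\bu|$. Then, with $h$, $\eta$ and $\eta'$ evaluated at $w$,
\begin{equation}\label{keyineq}
\gamma\int_Gh\,\big(\eta|\nabla^2\bu|^2+\eta'w|\nabla w|^2\big)\,dx
\le\int_G\Dv(h\nabla\bu)\cdot\Dv(\eta\nabla\bu)\,dx+\int_{\partial G}\kappa\,h\,\eta\,w^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X,Y\in W^{1,2}(G,\R^n)$ be both tangential, or both normal, on $\partial G$. We claim that
\begin{equation}\label{identity}
\int_G\Big(\dv X\,\dv Y-\sum_{i,j}\partial_jX_i\,\partial_iY_j\Big)dx=
\begin{cases}
\int_{\partial G}\mathcal B(X,Y)&\text{in the tangential case,}\\[3pt]
\int_{\partial G}(\operatorname{tr}\mathcal B)\,X\cdot Y&\text{in the normal case.}
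\end{cases}
\end{equation}
For smooth fields, the integrand on the left is the divergence of $X\dv Y-\partial_XY$, whose normal component is $(X\cdot\nu)\dv Y-\nu\cdot\partial_XY$. In the tangential case this equals $-\nu\cdot\partial_XY=Y\cdot\partial_X\nu$. In the normal case it equals $X\cdot\nu$ times the tangential divergence of $Y=(Y\cdot\nu)\nu$, that is, $(X\cdot\nu)(Y\cdot\nu)\operatorname{tr}\mathcal B$. The general case follows by density. Indeed, let $P$ be a smooth matrix field on $\overline G$ which on $\partial G$ is the projection onto the tangent space, respectively the normal line. Then $X-PX\in W^{1,2}_0$, so that $X$ is a limit in $W^{1,2}$ of fields $PX_k+Z_k$ with $X_k\in C^\infty(\overline G)$ and $Z_k\in C_c^\infty(G)$.

By the chain rule, $w\in W^{1,2}(G)$, $w\,\partial_jw=\sum_i\partial_i\bu\cdot\partial_{ij}\bu$ and $|\nabla w|\le|\nabla^2\bu|$. Since $\nabla w=0$ a.e.\ on each set where $w$ is constant, the corners of $h$ and $\eta$ are immaterial. For each component $u^\alpha$ of $\bu$, the fields $X=h\nabla u^\alpha$ and $Y=\eta\nabla u^\alpha$ belong to $W^{1,2}$, because $h'w$ and $\eta'w$ are bounded. They are normal on $\partial G$ in the Dirichlet case, and tangential in the Neumann case. Apply \eqref{identity} and sum over $\alpha$. By \eqref{kappa}, the boundary term is at least $-\int_{\partial G}\kappa h\eta w^2$. Furthermore,
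\begin{align*}
\sum_{i,j}\partial_j(h\,\partial_i\bu)\cdot\partial_i(\eta\,\partial_j\bu)
={}&\eta\,\Big(h|\nabla^2\bu|^2+h'w|\nabla w|^2\Big)\\
&+\eta'\Big(hw|\nabla w|^2+h'\Big|\sum_i\partial_iw\,\partial_i\bu\Big|^2\Big).
\end{align*}
We have $|\nabla w|\le|\nabla^2\bu|$ and $|\sum_i\partial_iw\,\partial_i\bu|\le w|\nabla w|$. By \eqref{h}, the first bracket is thus at least $\gamma h|\nabla^2\bu|^2$, and the second at least $\gamma hw|\nabla w|^2$.
\end{proof}

The case $\eta=1$ already provides the regularity needed to apply Lemma \ref{key} to solutions. Let $V=W^{1,2}_0(G,\R^N)$ in the Dirichlet case, and $V=W^{1,2}(G,\R^N)$ in the Neumann case.

\begin{lemma}\label{galerkin}
Let $h$ satisfy \eqref{h}, and set $H(t)=\int_0^tsh(s)\,ds$. Let $\bff\in L^2(G,\R^N)$, with mean value zero in the Neumann case. Then there is $\bu\in\mathcal D$ that solves $-\Dv(h(|\nabla\bu|)\nabla\bu)=\bff$ a.e.\ in $G$ and minimizes $\int_G(H(|\nabla\bu|)-\bff\cdot\bu)\,dx$ in $V$.
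\end{lemma}

\begin{proof}
Let $V_k$ consist of the functions whose components are linear combinations of the first $k$ nonconstant eigenfunctions of the Laplacian in $G$, under the boundary condition at hand. These functions are smooth in $\overline G$. Since $h$ lies between two positive constants, the functional has a minimizer $\bu_k$ in $V_k$, and
\begin{equation}\label{euler}
\int_Gh(|\nabla\bu_k|)\nabla\bu_k\cdot\nabla\phi\,dx=\int_G\bff\cdot\phi\,dx\qquad\text{for }\phi\in V_k .
\end{equation}
The choice $\phi=\bu_k$ shows that $\{\bu_k\}$ is bounded in $W^{1,2}$. Next take $\phi=\Delta\bu_k\in V_k$ and integrate by parts. No boundary term arises, since either $\Delta\bu_k$ or $\partial\bu_k/\partial\nu$ vanishes on $\partial G$. Lemma \ref{key} with $\eta=1$, and \eqref{trace} with $\phi=|\nabla\bu_k|^2$, give
\[
c\|\nabla^2\bu_k\|_2^2\le-\int_G\bff\cdot\Delta\bu_k\,dx+C\int_{\partial G}|\nabla\bu_k|^2\le C'\big(1+\|\nabla^2\bu_k\|_2\big),
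\]
with constants independent of $k$. A subsequence therefore converges, weakly in $W^{2,2}$ and strongly in $W^{1,2}$, to some $\bu\in\mathcal D$. It satisfies \eqref{euler} for all $\phi\in\bigcup_kV_k$, and hence for all $\phi\in V$. (In the Neumann case, constants are admissible because $\bff$ has mean value zero.) Thus $\bu$ solves the system. It is a minimizer because $th(t)$ is increasing, so that the functional is convex.
\end{proof}

\section{Proof of the main results}

We prove Theorems \ref{dirichlet} and \ref{neumann} together, in five steps. The letters $c$ and $C$ denote positive constants that depend only on $i_a$, $s_a$ and $\Omega$. We may assume that $\bff\ne0$.

\medskip\noindent\textbf{Step 1.} It suffices to find $\eps=\eps(i_a,s_a,\Omega)\in(0,1)$ such that, if
\begin{equation}\label{normal}
a(1)=1\qquad\text{and}\qquad\|\bff\|_{L^{n,1}(\Omega)}\le\eps,
\end{equation}
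then there is a weak solution with $|\nabla\bu|\le1$ a.e.\ in $\Omega$. Indeed, in the general case let $T=b^{-1}(\|\bff\|_{L^{n,1}}/\eps)$. The coefficient $a(Tt)/a(T)$ has the same indices as $a$, and together with the datum $\bff/b(T)$ it satisfies \eqref{normal}. The corresponding solution, multiplied by $T$, solves the original problem. Its gradient is bounded by $T$, and $T\le\eps^{-1/(1+i_a)}b^{-1}(\|\bff\|_{L^{n,1}})$ by \eqref{growth}. From now on we assume \eqref{normal}.

\medskip\noindent\textbf{Step 2.} We set up the approximating problems. Let $\Omega_m$, $m\ge2$, be the domains of Lemma \ref{domains}, extend $\bff$ by zero, and put
\[
a_m(t)=a\big(\min\{\max\{t,1/m\},1\}\big).
\]
This function satisfies \eqref{h} with $\gamma=1+\min\{i_a,0\}$. By \eqref{growth},
\begin{equation}\label{comparable}
c\le a_m(t)\le2\qquad\text{for }t\ge\tfrac12 .
\end{equation}
Let $\bu_m$ be given by Lemma \ref{galerkin} with $G=\Omega_m$ and $h=a_m$. Until the end of Step 4 we fix $m$, write $w=|\nabla\bu_m|$, and take norms and level sets in $\Omega_m$. Our aim is to show that $w\le1$.

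Test the system with $\bu_m$. Use the Poincar\'e inequality in a fixed ball in the Dirichlet case, and in $\Omega$, where $\bff$ has mean value zero, in the Neumann case. This gives
\[
c\int_{\{w>1/2\}}w^2\,dx\le\int_\Omega\bff\cdot\bu_m\,dx\le C\eps\|w\|_2\le C\eps\Big(1+\int_{\{w>1/2\}}w^2\,dx\Big).
\]
Hence $|\{w>\frac12\}|\le C\eps$ if $\eps$ is small. Now define
\[
d(\lambda)=\max\Big\{|\{|\bff|>\lambda\}|^{\frac1n},\ \hh(\{\kappa_m>\lambda\})^{\frac1{n-1}}\Big\},\qquad
\Phi(r)=\int_0^\infty\min\{r,d(\lambda)\}^{n/2}\,d\lambda .
\]
For $r,\Lambda>0$ we have $0<\Phi(r)<\infty$ and, by \eqref{tail},
\[
\int_0^\infty\min\{r,d(\lambda)\}\,d\lambda\le\eps+\Lambda r+\|(\kappa_m-\Lambda)_+\|_{L^{n-1,1}(\partial\Omega_m)} .
\]
Let $\theta>0$ be given, and let $r_*$ be as in Lemma \ref{small}. By \eqref{uniform} we can choose first $\Lambda$, then $r_0\in(0,r_*]$, and finally $\eps$, all independent of $m$, so that
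\begin{equation}\label{start}
\int_0^\infty\min\{r_0,d(\lambda)\}\,d\lambda\le\theta\qquad\text{and}\qquad|\{w>\tfrac12\}|\le r_0^n .
\end{equation}
Steps 3 and 4 will each impose one smallness condition on $\theta$, in terms of $i_a$, $s_a$ and $\Omega$ only. The constants in those steps do not depend on $\theta$, $r_0$ or $\eps$.

\medskip\noindent\textbf{Step 3.} We show that, if $\frac12\le t<t+\delta\le1$, $0<r\le r_0$ and $|\{w>t\}|\le r^n$, then
\begin{equation}\label{onestep}
\delta\,|\{w>t+\delta\}|^{\frac{n-2}{2n}}\le C_0\,\Phi(r),
\end{equation}
where $C_0=C_0(i_a,s_a,\Omega)$. Set
\[
\eta(s)=\min\{(s-t)_+,\delta\},\qquad v=\eta(w),\qquad z=(w-1)_+,\qquad
I=\int_{\Omega_m}\big(v|\nabla^2\bu_m|^2+|\nabla v|^2\big)\,dx .
\]
The integral $I$ is finite. Since $v=\delta$ where $w>1$,
\begin{equation}\label{I}
\|\nabla v\|_2^2+\delta\|\nabla z\|_2^2\le I .
\end{equation}
The function $\Dv(v\nabla\bu_m)$ vanishes a.e.\ outside $\{w>t\}$. Its $L^2$ norm is at most $CI^{1/2}$, because $v\le1$, and $w\le1$ a.e.\ where $\nabla v\ne0$. Also, $vw^2\le v(1+z)^2\le2v+2\delta z^2$. Thus Lemma \ref{key} and \eqref{comparable} give
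\begin{equation}\label{energy}
cI\le\|\bff\|_{L^2(\{w>t\})}\,I^{1/2}+\int_{\partial\Omega_m}\kappa_mv+\delta\int_{\partial\Omega_m}\kappa_mz^2 .
\end{equation}
Write $|\bff|=\int_0^\infty\chi_{\{|\bff|>\lambda\}}\,d\lambda$, and similarly for $\kappa_m$. By Minkowski's inequality,
\[
\|\bff\|_{L^2(\{w>t\})}\le\int_0^\infty|\{|\bff|>\lambda\}\cap\{w>t\}|^{1/2}\,d\lambda\le\Phi(r).
\]
Both $v$ and $z$ vanish outside $\{w>t\}$. Lemma \ref{small} with $E=\{\kappa_m>\lambda\}$, integrated in $\lambda$, together with \eqref{start} and \eqref{I}, yields
\[
\int_{\partial\Omega_m}\kappa_mv\le C\Phi(r)\,I^{1/2},\qquad\qquad
\delta\int_{\partial\Omega_m}\kappa_mz^2\le C\theta\,I .
\]
If $\theta$ is small, the last term in \eqref{energy} is absorbed, and $I^{1/2}\le C\Phi(r)$. Inequality \eqref{onestep} follows, since its left-hand side is at most $\|v\|_{2n/(n-2)}\le CI^{1/2}$, by \eqref{three}.

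\medskip\noindent\textbf{Step 4.} We iterate \eqref{onestep}. For $j\ge0$, let
\[
r_j=2^{-j}r_0,\qquad\delta_j=C_0\,r_{j+1}^{1-n/2}\,\Phi(r_j),\qquad t_0=\tfrac12,\qquad t_{j+1}=t_j+\delta_j .
\]
For any number $s\geq0$,
\[
\sum_{j\ge0}r_j^{1-n/2}\min\{r_j,s\}^{n/2}=\sum_{r_j\le s}r_j+s\sum_{r_j>s}\Big(\frac s{r_j}\Big)^{n/2-1}\le C\min\{r_0,s\}.
\]
Indeed, both sums are geometric, $n>2$, and the second sum is empty unless $s<r_0$. Take $s=d(\lambda)$ and integrate in $\lambda$. By \eqref{start}, $\sum_j\delta_j\le C\theta\le\frac12$ if $\theta$ is small. This fixes $\theta$, and with it $\eps$.

All the levels $t_j$ now lie in $[\frac12,1]$. By the choice of $\delta_j$, inequality \eqref{onestep} says that
\[
|\{w>t_j\}|\le r_j^n\qquad\text{implies}\qquad|\{w>t_{j+1}\}|\le r_{j+1}^n .
\]
The first bound holds for $j=0$ by \eqref{start}, and hence for every $j$. Therefore $|\{w>1\}|=0$, that is,
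\begin{equation}\label{bound}
|\nabla\bu_m|\le1\qquad\text{a.e.\ in }\Omega_m .
\end{equation}

\medskip\noindent\textbf{Step 5.} We let $m\to\infty$. In the Dirichlet case extend $\bu_m$ by zero to $\R^n$, and in the Neumann case subtract its mean value over $\Omega$. By \eqref{bound}, a subsequence converges weakly in $W^{1,2}(\Omega,\R^N)$ to a Lipschitz function $\bu$ with $|\nabla\bu|\le1$. In the Dirichlet case we may assume uniform convergence in $\R^n$. The limit then vanishes outside $\Omega$, since $|\Omega_m\setminus\Omega|\to0$.

Let $B_m(t)=\int_0^tsa_m(s)\,ds$ and $B_\infty(t)=\int_0^tsa(\min\{s,1\})\,ds$. These functions are convex and nonnegative, and $|B_m-B_\infty|\le b(1/m)/m$ on $[0,\infty)$. Let $\phi:\R^n\to\R^N$ be Lipschitz continuous, and zero outside $\Omega$ in the Dirichlet case. The minimality of $\bu_m$ gives
\[
\int_\Omega\big(B_m(|\nabla\bu_m|)-\bff\cdot\bu_m\big)\,dx\le\int_{\Omega_m}\big(B_m(|\nabla\phi|)-\bff\cdot\phi\big)\,dx .
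\]
By weak lower semicontinuity,
\[
\int_\Omega\big(B_\infty(|\nabla\bu|)-\bff\cdot\bu\big)\,dx\le\int_\Omega\big(B_\infty(|\nabla\phi|)-\bff\cdot\phi\big)\,dx .
\]
Hence the first variation of this functional at $\bu$ vanishes in the direction of every such $\phi$. Since $|\nabla\bu|\le1$, and $B_\infty'=b$ on $[0,1]$, this is equation \eqref{weak}. Finally, $a(|\nabla\bu|)\nabla\bu$ is bounded and $\bff\in L^n$. By density and the Sobolev inequality, \eqref{weak} extends to every $\phi$ in $W^{1,1}_0(\Omega,\R^N)$, respectively $W^{1,1}(\Omega,\R^N)$, and in particular to all the test functions required in Section \ref{spaces}. Thus $\bu$ is a weak solution with $|\nabla\bu|\le1$. By Step 1, both theorems are proved. \qed

\begin{thebibliography}{BDMS}

\bibitem[An]{An} C.A.~Antonini, Smooth approximation of Lipschitz domains, weak curvatures and isocapacitary estimates, \emph{Calc. Var. Partial Differential Equations} \textbf{63} (2024); arXiv:2311.00100.

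\bibitem[AC]{AC} C.A.~Antonini \& A.~Cianchi, Global Lipschitz regularity in anisotropic elliptic problems with natural gradient growth, arXiv:2507.14606.

\bibitem[BL]{BL} A.~Banerjee \& J.L.~Lewis, Gradient bounds for $p$-harmonic systems with vanishing Neumann (Dirichlet) data in a convex domain, \emph{Nonlinear Anal.} \textbf{100} (2014), 78--85.

\bibitem[BM]{BM} L.~Beck \& G.~Mingione, Lipschitz bounds and nonuniform ellipticity, \emph{Comm. Pure Appl. Math.} \textbf{73} (2020), 944--1034.

\bibitem[BS]{BS} C.~Bennett \& R.~Sharpley, ``Interpolation of operators'', Academic Press, Boston, 1988.

\bibitem[BDMS]{BDMS} V.~B\"ogelein, F.~Duzaar, P.~Marcellini \& C.~Scheven, Boundary regularity for elliptic systems with $p,q$-growth, \emph{J. Math. Pures Appl.} \textbf{159} (2022), 250--293.

\bibitem[CD]{CD} Y.Z.~Chen \& E.~DiBenedetto, Boundary estimates for solutions of nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.} \textbf{395} (1989), 102--131.

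\bibitem[CM1]{CM1} A.~Cianchi \& V.~Maz'ya, Global Lipschitz regularity for a class of quasilinear elliptic equations, \emph{Comm. Partial Differential Equations} \textbf{36} (2011), 100--133.

\bibitem[CM2]{CM2} A.~Cianchi \& V.~Maz'ya, Global boundedness of the gradient for a class of nonlinear elliptic systems, \emph{Arch. Ration. Mech. Anal.} \textbf{212} (2014), 129--177; arXiv:1212.5773, whose numbering is used here.

\bibitem[CP]{CP} A.~Cianchi \& L.~Pick, Sobolev embeddings into BMO, VMO and $L^\infty$, \emph{Ark. Mat.} \textbf{36} (1998), 317--340.

\bibitem[DP]{DP} C.~De Filippis \& M.~Piccinini, Borderline global regularity for nonuniformly elliptic systems, \emph{Int. Math. Res. Not.} (2023); arXiv:2206.15330.

\bibitem[DM]{DM} F.~Duzaar \& G.~Mingione, Local Lipschitz regularity for degenerate elliptic systems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{27} (2010), 1361--1396.

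\bibitem[Gi]{Gi} E.~Giusti, ``Direct methods in the calculus of variations'', World Scientific, River Edge, NJ, 2003.

\bibitem[Gr]{Gr} P.~Grisvard, ``Elliptic problems in nonsmooth domains'', Pitman, Boston, 1985.

\bibitem[KM]{KM} T.~Kilpel\"ainen \& J.~Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} \textbf{172} (1994), 137--161.

\bibitem[SV]{SV} S.~Schulz \& I.Y.~Violo, Regularity for quasilinear elliptic equations in metric measure spaces, arXiv:2510.27564.

\bibitem[St]{St} G.~Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} \textbf{15} (1965), 189--257.

\bibitem[Uh]{Uh} K.~Uhlenbeck, Regularity for a class of non-linear elliptic systems, \emph{Acta Math.} \textbf{138} (1977), 219--240.

\end{thebibliography}
\end{document}
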